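\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\kl}{\mathrm{kl}}

\title{How Much Exploration Does Anytime-Valid Causal Inference\\ on Multi-Armed Bandits Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A manager who runs a bandit experiment wants to assign few customers to the worse treatment while continuously monitoring the Average Treatment Effect (ATE). The Mixture Adaptive Design (MAD) of Liang and Bojinov allows this by randomizing unit $t$ uniformly with probability $\delta_t$. Their confidence sequence is proved valid for $\delta_t=\omega(t^{-1/4})$, which costs more than $T^{3/4}$ regret. We determine how much exploration is actually needed. First, under their assumptions, their interval is valid and shrinks whenever $\delta_t=\omega(t^{-1/2})$, and it can fail whenever $\delta_t=O(t^{-1/2})$. Second, we introduce an audited MAD in which $\delta_t$ reacts to the data. For any bandit algorithm and any sequence of outcomes in $[0,1]$, it gives an exact confidence sequence of prescribed width. Its exploration cost on stationary outcomes is optimal among all designs up to a constant factor. As a consequence, a shrinking design-based confidence sequence is compatible with any regret budget that is $\omega(\log T)$, and is incompatible with regret $O(\log T)$. With a deterministic $\delta_t$, the threshold is $\log T\log\log T$ instead.
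\end{abstract}

\section{Introduction}

Companies limit the risk of an experiment in two ways. They use multi-armed bandit algorithms to move customers away from a poor treatment, and they watch the results as they arrive so that they can stop early. The two practices conflict. A good bandit almost stops sampling the worse arm. Yet the effect on the customers actually enrolled can drift, and it can only be tracked by continuing to sample both arms.

\citet{LB} resolve this conflict with the Mixture Adaptive Design (MAD), which overrides the bandit with a fair coin with probability $\delta_t$. Their main theorem states that an inverse-propensity-weighted interval is an asymptotic confidence sequence for the running ATE, with vanishing width, provided that $\delta_t=\omega(t^{-1/4})$. The coin is then used for $\omega(T^{3/4})$ of the first $T$ customers, whereas a good bandit alone gives the worse arm to only $O(\log T)$ of them \citep{LR,ACF}. This paper closes the gap between these two orders.

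\subsection{Our Contributions}

We identify the threshold for a valid, shrinking confidence sequence in three settings.

\begin{center}
\begin{tabular}{llll}
\toprule
Design & Interval & Exploration threshold & Result\\
\midrule
MAD, deterministic $\delta_t$ & Liang and Bojinov's & $\delta_t=\omega(t^{-1/2})$ & Theorem \ref{t1}\\
MAD, deterministic $\delta_t$ & any & $\omega(\log T\log\log T)$ units & Theorem \ref{t4}(c)\\
any adaptive design & any & $\omega(\log T)$ units & Theorem \ref{t4}(a,b)\\
\bottomrule
\end{tabular}
\end{center}

The first row improves the exponent in the original theorem from $1/4$ to the optimal $1/2$, with the same design, interval and assumptions. The last row comes from a new design, the audited MAD. Given a target half-width $v_t$, it covers the running ATE at all times for every outcome sequence. On stationary outcomes, its expected number of exploratory units is at most of order
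\[
\log(e/\alpha)\sum_{t\le T}\frac1{t\,v_t^2}+\frac{\log\log(1/v_T)}{v_T^2}
\]
(Theorem \ref{t2}), and no design improves on this order (Theorem \ref{t3}). The first term has no iterated logarithm, although coverage is uniform over time and over arbitrary drift.

Section \ref{s:back} reviews earlier work, and Section \ref{s:set} fixes the setting. Section \ref{s:des} defines the audited MAD, and Section \ref{s:th} states our results. Section \ref{s:rec} discusses the choice of $\delta_t$, and Section \ref{s:con} concludes. The proofs are in the Appendix.

\section{Background and Related Work}\label{s:back}

\subsection{Inference and Exploration in Bandit Experiments}

For stationary rewards and a fixed horizon, precision $v$ costs regret of order $v^{-2}$ \citep{SW,MCW}. \citet{Wang} study a design-based trade-off of this kind under network interference. \citet{Sahu} determine, up to logarithmic factors, the cost of tracking the current effect under smooth drift over a fixed horizon. We instead track the running average under arbitrary drift over an unbounded horizon, where the logarithmic factors are the main question.

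\citet{MG} add covariate adjustment to the MAD and keep the condition $\delta_t=\omega(t^{-1/4})$. \citet{LZ} prove design-based central limit theorems at a fixed horizon. Their Lindeberg condition already allows assignment probabilities that are $\omega(T^{-1/2})$, although their intervals need further conditions on the convergence and estimation of the variance. Theorem \ref{t1} is time-uniform, needs neither condition, and comes with a converse.

The idea of testing a discarded arm for departures from stationarity comes from best-of-both-worlds bandits \citep{BS}. In particular, \citet{AC} sample such an arm more often after it behaves suspiciously, and our audit uses the same idea. Their goal is adversarial regret. Ours is simultaneous coverage, which needs a different accounting of errors.

\subsection{Anytime-Valid Inference}

\begin{definition}
Intervals $(\hat\mu_t\pm V_t)$ form an \emph{exact} $(1-\alpha)$ confidence sequence (CS) for $(\mu_t)$ if $\P(|\hat\mu_t-\mu_t|\le V_t\text{ for all }t)\ge1-\alpha$. They form an \emph{asymptotic} CS if $V_t>0$ and there is a possibly unobservable exact CS $(\hat\mu_t\pm V_t^*)$ with $V_t^*/V_t\to1$ almost surely.
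\end{definition}

The second notion is due to \citet{WS}. Every asymptotic CS satisfies
\begin{equation}\label{e:ls}
\P\Big(\limsup_{t\to\infty}|\hat\mu_t-\mu_t|/V_t\le1\Big)\ge1-\alpha .
\end{equation}
Conversely, if this upper limit is almost surely below $1$, then $V_t^*=\max\{V_t,|\hat\mu_t-\mu_t|\}$ shows that the intervals form an asymptotic CS.

\citet{Howard} and \citet{Ham} give CSs for the running ATE when assignment probabilities are bounded away from zero. \citet{OPE} remove that restriction for outcomes with a known range, obtaining exact CSs of iterated-logarithm width. Exact coverage under vanishing probabilities is therefore known. These works take the design as given, while we optimize over it.

\section{Problem Setting}\label{s:set}

Unit $t$ has potential outcomes $Y_t(0),Y_t(1)$, receives treatment $W_t\in\{0,1\}$, and reveals $Y_t=Y_t(W_t)$. Put $\tau_t=Y_t(1)-Y_t(0)$. The estimand is $\bar\tau_t=t^{-1}\sum_{i\le t}\tau_i$. Inference is design-based: coverage must hold for every fixed array of potential outcomes, with assignment as the only source of randomness. Let $\F_t$ contain all data and randomization up to unit $t$. A \emph{design} is any rule that chooses $W_t$ from $\F_{t-1}$ and fresh randomness.

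The MAD draws $Z_t\sim\mathrm{Bernoulli}(\delta_t)$. If $Z_t=1$, we call unit $t$ a \emph{probe}, and it is assigned by a fair coin. Otherwise an arbitrary algorithm $\A$ assigns it. Hence
\[
p_t(w):=\P(W_t=w\mid\F_{t-1})=\delta_t/2+(1-\delta_t)p_t^{\A}(w).
\]
\citet{LB} take $\delta_t\in(0,1]$ deterministic and use
\[
\hat\tau_t=\frac{W_tY_t}{p_t(1)}-\frac{(1-W_t)Y_t}{p_t(0)},\qquad
\hat{\bar\tau}_t=\frac1t\sum_{i\le t}\hat\tau_i,\qquad
\hat S_t=\sum_{i\le t}\hat\tau_i^2 .
\]
Their interval is $(\hat{\bar\tau}_t\pm\hat V_t)$, where $\eta>0$ is a tuning parameter and
\[
\hat V_t=\sqrt{\frac{2(\eta^2\hat S_t+1)}{t^2\eta^2}\log\frac{\sqrt{\eta^2\hat S_t+1}}{\alpha}}
\]
is the normal mixture boundary of \citet{Robbins}.

To measure cost we also consider random outcomes. We call them \emph{stationary with effect $\Delta$} if the pairs $(Y_t(0),Y_t(1))$ are independent and $\E\tau_t=\Delta$ for all $t$. This includes i.i.d.\ pairs, and also fixed arrays with a constant effect and an arbitrary baseline. Let $N_T(w)$ count the units up to $T$ that are assigned to $w$. For i.i.d.\ pairs, the \emph{regret} is $|\Delta|\,\E N_T(w)$, where $w$ is the worse arm.

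\section{The Audited Mixture Adaptive Design}\label{s:des}

In this section outcomes lie in $[0,1]$, and $\delta_t\in[0,1]$ may depend on $\F_{t-1}$. A probe yields
\[
\xi_t=(2W_t-1)(2Y_t-1)\in[-1,1],\qquad \E[\xi_t\mid\F_{t-1},Z_t=1]=\tau_t .
\]
Put $H(x)=\log(10x^8/\alpha)$. A sequence of target half-widths $(v_t)$ is \emph{admissible} if $v_t$ is nonincreasing and tends to $0$, $\sqrt t\,v_t$ is nondecreasing, and
\begin{equation}\label{e:adm}
t\,v_t^2\ge10^5\,H(\log_2 2t)\qquad\text{for all }t .
\end{equation}
Up to a constant, \eqref{e:adm} only excludes widths below the iterated-logarithm rate of a fully randomized experiment.

Divide time into blocks $I_k=\{n_k,\dots,2n_k-1\}$ with $n_k=2^{k-1}$. Block $k$ has \emph{level} $j_k$ and precision $\epsilon_k$, given by
\[
j_k=\lceil\log_2(48/v_{n_k})\rceil,\qquad \epsilon_k=2^{-j_k}\in(v_{n_k}/96,\;v_{n_k}/48].
\]
Admissibility gives $j_1<0$, $j_{k+1}-j_k\in\{0,1\}$ and $j_k\to\infty$.

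\begin{definition}[Audited MAD]\label{d:aud}
The \emph{reference} $r_k$ is the mean of $\xi_i$ over all probes before block $k$. It is set to $0$ if $j_k\le0$ or there are no such probes. If $j_k<0$, put $\delta_t=0$ throughout block $k$. Otherwise run the following steps until the block ends, writing $n,\epsilon,r$ for $n_k,\epsilon_k,r_k$.
\begin{enumerate}
\item Let $m_k$ be the number of alarms in earlier blocks. Set
\[
b=b_k=\begin{cases}H(m_k+1)&\text{if }j_{k+1}=j_k,\\ H(\max\{m_k,j_k\}+1)&\text{if }j_{k+1}>j_k.\end{cases}
\]
Let $s^*$ be the least integer $s\ge0$ with $2^sb\ge H(k)$. For $0\le s\le s^*$ put
\[
x_s=2^sb,\qquad L_s=\min\{8^sb,\,x_{s^*}\},\qquad h_s=\epsilon n\,x_s/L_s .
\]
\item \emph{Audit.} Run stages $s=0,1,\dots,s^*$ in order. In stage $s$ use $\delta_t=4L_s/(\epsilon^2n)$. After $\ell$ units of the stage, let $G$ be the sum of $Z_i(\xi_i-r)/\delta_i$ over those units. The stage ends as soon as $|G|\ge h_s+2\epsilon\ell$.
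\item \emph{Recovery.} If stage $s^*$ ends, raise an \emph{alarm}, and use $\delta_t=4H(k)/(\epsilon^2n)$ for the rest of the block.
\end{enumerate}
For $i\in I_k$, put $\tilde\tau_i=r_k+Z_i(\xi_i-r_k)/\delta_i$ if unit $i$ comes after the block's alarm, and $\tilde\tau_i=r_k$ otherwise. The estimator is $\tilde\mu_t=t^{-1}\sum_{i\le t}\tilde\tau_i$.
\end{definition}

Since $m_k<k$ and $j_k<k$, we have $\log10\le b_k\le H(k)$ and $x_{s^*}<2H(k)$. Thus, in every block with $j_k\ge0$,
\begin{equation}\label{e:rate}
\frac{4b_k}{\epsilon_k^2n_k}\le\delta_t\le\frac{8H(k)}{\epsilon_k^2n_k}\le1,
\end{equation}
where the last inequality follows from \eqref{e:adm}.

The design reports the reference until the data contradict it. Before an alarm, this can only go wrong in a block where the effects really differ from the reference. If such a block is handled correctly, it raises an alarm. The error probability can therefore be divided among the alarms rather than among all blocks. Under stationarity the expected number of alarms is bounded, so $b_k$ does not grow like $\log k\asymp\log\log t$.

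\section{Theoretical Guarantees}\label{s:th}

\subsection{Inferential Guarantees}

We begin with the original design and interval, under the two assumptions of \citet{LB}.

\begin{assumption}\label{a1}
There is a finite $M$, which need not be known, with $|Y_t(w)|\le M$ for all $t$ and $w$.
\end{assumption}

\begin{assumption}\label{a2}
Almost surely, $\liminf_{t}t^{-1}\sum_{i\le t}\mathrm{Var}(\hat\tau_i\mid\F_{i-1})>0$.
\end{assumption}

\begin{theorem}\label{t1}
Let $\delta_t\in(0,1]$ be deterministic, and let $\alpha\in(0,1)$.
\begin{enumerate}
\item[(a)] Suppose that $\delta_t=\omega(t^{-1/2})$ and that Assumptions \ref{a1} and \ref{a2} hold. For every $\A$ and $\eta>0$, almost surely $\hat V_t\to0$ and $(\hat{\bar\tau}_t-\bar\tau_t)/\hat V_t\to0$. In particular, $(\hat{\bar\tau}_t\pm\hat V_t)$ is a $(1-\alpha)$ asymptotic CS. Moreover,
\begin{equation}\label{e:cov}
\limsup_{\eta\downarrow0}\ \P\big(|\hat{\bar\tau}_t-\bar\tau_t|>\hat V_t\text{ for some }t\ge1\big)\le\alpha .
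\end{equation}
\item[(b)] Suppose that $\delta_t=O(t^{-1/2})$. There are an algorithm and binary outcomes satisfying both assumptions for which $\limsup_t|\hat{\bar\tau}_t-\bar\tau_t|/\hat V_t=\infty$ almost surely, for every $\eta$. The intervals are then not an asymptotic CS.
\item[(c)] Suppose that $\delta_t$ is nonincreasing. Then \eqref{e:cov} holds for all algorithms and outcomes satisfying both assumptions if and only if $\delta_t=\omega(t^{-1/2})$.
\end{enumerate}
\end{theorem}

Statement \eqref{e:cov} concerns the coverage of the reported intervals themselves, in the spirit of the limiting error guarantees of \citet{WS} and \citet{BKL}. The original proof shows that $\hat S_t$ is a consistent variance estimator. Ours only shows that $\hat S_t$ is not too small by more than a factor of order $\sqrt{\log t}$, a loss that the mixture boundary absorbs. This is what lets it reach the threshold.

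We now turn to the audited MAD. Define $Q=Q_1+Q_2$, where
\[
Q_1(T)=\log(e/\alpha)\sum_{t\le T}\frac1{t\,v_t^2},\qquad
Q_2(T)=\frac{\log\log(e^e+1/v_T)}{v_T^2}.
\]
Since $v_t\to0$, we have $\log T=o(Q_1(T))$. Below, $C$ and $c$ denote positive universal constants.

\begin{theorem}\label{t2}
Let outcomes lie in $[0,1]$, let $(v_t)$ be admissible, and run the audited MAD with any $\A$.
\begin{enumerate}
\item[(a)] For every array of potential outcomes, $\P(|\tilde\mu_t-\bar\tau_t|\le v_t\text{ for all }t)\ge1-\alpha$.
\item[(b)] On every sample path, $\sum_{t\le T}\delta_t\le C\sum_{t\le T}H(\log_22t)/(t\,v_t^2)$.
\item[(c)] For stationary outcomes, $\E\sum_{t\le T}Z_t\le C\{Q(T)+\log T\}$ for all $T$.
\end{enumerate}
\end{theorem}

Assumption \ref{a2} is not needed here. The half-width is $v_t$ whatever the outcomes are. Stationarity affects only the cost.

\subsection{Regret Guarantees}

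Let the outcome pairs be i.i.d., and show $\A$ only the units that are not probes. Each $Z_t$ is drawn without reference to the outcomes of unit $t$, so $\A$ faces an ordinary i.i.d.\ bandit for at most $T$ rounds. Hence
\begin{equation}\label{e:reg}
\mathrm{Regret}_T(\text{MAD})\le\mathrm{Regret}_T(\A)+\frac{|\Delta|}2\,\E\sum_{t\le T}Z_t .
\end{equation}
If $\A$ is UCB, the first term is $O(\log T)$ \citep{ACF}, so the audited MAD has regret $O(Q(T))$.

For the converse, fix $\theta=(\theta_0,\theta_1)\in(0,1)^2$. Let $\P_\theta$ make all potential outcomes independent with $Y_t(w)\sim\mathrm{Bernoulli}(\theta_w)$, and put $\sigma_w^2=\theta_w(1-\theta_w)$.

\begin{theorem}\label{t3}
Let $\alpha\le1/20$, and let $(v_t)$ be admissible. Take any design and any estimators $\hat\mu_t$ such that $(\hat\mu_t\pm v_t)$ is an exact $(1-\alpha)$ CS for $\bar\tau_t$ for every binary array. Then, for each arm $w$,
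\begin{align*}
\liminf_{T\to\infty}\ \E_\theta N_T(w)/Q_1(T)&\ge c\,\sigma_w^2\quad\text{for every }\theta,\\
\limsup_{T\to\infty}\ \E_\theta N_T(w)/Q(T)&\ge c\,\sigma_w^2\quad\text{for Lebesgue-almost every }\theta .
\end{align*}
\end{theorem}

The term $Q_1$ is the price of guarding against drift in every block. The term $Q_2$ is the price of learning a constant effect sequentially, and its proof adapts arguments of \citet{Farrell} and \citet{CL}. Our last result asks only that the width tend to zero, as the original theorem does.

\begin{theorem}\label{t4}
Let $\alpha<1/2$, and let $g$ be any positive function with $g(T)\to\infty$.
\begin{enumerate}
\item[(a)] For outcomes in $[0,1]$, some admissible $(v_t)$ gives an exact shrinking CS with $o(g(T)\log T)$ expected probes on all stationary outcomes. Under Assumption \ref{a1} alone, with $M$ unknown, there is a MAD with predictable $\delta_t$ that has a shrinking asymptotic CS and uses $o(g(T)\log T)$ expected probes on i.i.d.\ outcomes. Both statements hold for every $\A$.
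\item[(b)] Suppose a design has an asymptotic (or exact) CS $(\hat\mu_t\pm V_t)$ for every binary array, and that $V_t\to0$ in $\P_\theta$-probability. Then $\E_\theta N_T(w)/\log T\to\infty$ for both arms.
\item[(c)] Let $\delta_t$ be deterministic. Suppose that for every $\A$ the MAD has an asymptotic (or exact) CS whose width tends to $0$ almost surely, for every binary array. Then $\sum_{t\le T}\delta_t=\omega(\log T\log\log T)$. Conversely, for outcomes in $[0,1]$, some deterministic schedule with $\sum_{t\le T}\delta_t=o(g(T)\log T\log\log T)$ gives an exact shrinking CS.
\end{enumerate}
\end{theorem}

By (b), logarithmic regret is impossible on every Bernoulli instance with $\theta_0\ne\theta_1$. By (a) and \eqref{e:reg}, any larger order is attainable. By (c), this requires $\delta_t$ to react to the data.

\section{Recommendations for Setting $\delta_t$}\label{s:rec}

\textit{Example 1: Keeping the original analysis.} The schedule $\delta_t=t^{-a}$ is covered for every algorithm exactly when $a<1/2$. The exponent $0.24$ suggested by \citet{LB} can be replaced by $0.49$.

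\textit{Example 2: Polynomial precision.} For $v_t\asymp t^{-\gamma}$ with $0<\gamma<1/2$, the optimal cost is of order $T^{2\gamma}\log\log T$. In this range the worst-case bound in Theorem \ref{t2}(b) has the same order, so auditing gains at most a constant factor.

\textit{Example 3: Nearly logarithmic regret.} For $v_t\asymp(\log t)^{-\gamma}$ with $\gamma>0$, the optimal cost is of order $(\log T)^{1+2\gamma}$. This is smaller than the worst-case bound by a factor of $\log\log T$.

\section{Conclusion}\label{s:con}

The interval of \citet{LB} tolerates exploration probabilities down to, but not including, the order $t^{-1/2}$. Once $\delta_t$ may react to the data, design-based anytime-valid inference costs only an arbitrarily slowly growing factor over logarithmic regret, and that factor cannot be removed.

Some questions remain. We have not found the sharp constant in Theorems \ref{t2} and \ref{t3}, and the constants in Definition \ref{d:aud} are too large for direct use. The lower bound involving $Q_2$ is proved only for almost every instance and along a subsequence of horizons. Finally, for schedules that oscillate between the regimes of Theorem \ref{t1}(a) and (b), part (c) settles \eqref{e:cov} in the monotone case, but we do not characterize the asymptotic CS property itself.

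\appendix

\section{Proof of Theorem \ref{t1}}

We repeatedly use Ville's inequality: a nonnegative supermartingale that starts at or below $1$ ever reaches $y$ with probability at most $1/y$. We also use that $e^z\le1+z+z^2$ for $|z|\le1$, which gives
\begin{equation}\label{e:mgf}
\E e^{X}\le\exp(\E X+\E X^2)\qquad\text{whenever }|X|\le1 .
\end{equation}

\begin{lemma}\label{l:A}
Let $(X_i)$ be an adapted sequence of bounded random variables. Put $\mu_i=\E[X_i\mid\F_{i-1}]$ and
\[
d_t=\sum_{i\le t}(X_i-\mu_i),\qquad u_t=1+\sum_{i\le t}X_i^2,\qquad s_t=1+\sum_{i\le t}\E[X_i^2\mid\F_{i-1}].
\]
Suppose that $|X_i|\le\varepsilon\sqrt{s_i}$ for all $i$, where $0<\varepsilon^2\le1/32$.
\begin{enumerate}
\item[(i)] For each integer $k\ge3$, with probability at least $1-3k^{-2}$, every $t$ with $e^k\le s_t<e^{k+1}$ satisfies $|d_t|\le5e^{k/2}\log k$ and $u_t\ge e^k/(16\sqrt k)$.
\item[(ii)] $\P\big(d_t^2\ge u_t\log(u_t/\alpha^2)\text{ for some }t\big)\le\alpha+\rho(\varepsilon)$, where $\rho$ depends only on $\alpha$ and $\rho(\varepsilon)\to0$ as $\varepsilon\to0$.
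\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $s_i$ is predictable, we may stop just before it reaches $e^{k+1}$. With $\lambda=e^{-(k+1)/2}$, inequality \eqref{e:mgf} shows that the stopped processes $\exp\{\pm\lambda d_t-\lambda^2(s_t-1)\}$ are supermartingales. Outside an event of probability $2k^{-2}$, we get $\lambda|d_t|\le1+2\log k\le3\log k$ whenever $s_t<e^{k+1}$. This gives the first bound.

For the second, put $a=e^k/\sqrt k\ge1$ and $z_i=X_i^2\1\{s_i>a\}/(\varepsilon^2s_i)\in[0,1]$. Let $\bar z_i=\E[z_i\mid\F_{i-1}]$. Since $e^{-z}\le1-z/2$ on $[0,1]$, the process $\exp\sum_{i\le t}(\bar z_i/2-z_i)$ is a supermartingale. Outside an event of probability $k^{-2}$, therefore,
\[
\sum_{i\le t}z_i\ge\frac12\sum_{i\le t}\bar z_i-2\log k\qquad\text{for all }t .
\]
We have $s_i-s_{i-1}\le\varepsilon^2s_i\le s_i/2$, so $(s_i-s_{i-1})/s_i\ge\frac12\log(s_i/s_{i-1})$. If $s_t\ge e^k$, telescoping gives
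\[
\sum_{i\le t}\bar z_i\ge\frac{\log(e^k/a)}{2\varepsilon^2}=\frac{\log k}{4\varepsilon^2}.
\]
Hence $u_t/(\varepsilon^2a)\ge\sum_{i\le t}z_i\ge(\log k)/(16\varepsilon^2)$, and so $u_t\ge a/16$.

(ii) For large $k$, the bounds in (i) imply
\begin{equation}\label{e:ratio}
d_t^2/(u_t\log u_t)\le C(\log k)^2/\sqrt k .
\end{equation}
Given $\gamma>0$, there is thus an $L=L(\gamma)$ such that a crossing with $s_t\ge L$ has probability at most $\gamma$. To treat the other times, replace $X_i$ by $X_i\1\{s_i<L\}$. Then $|X_i|\le\varepsilon\sqrt L$ and $\E\sup_tu_t\le L$. So $\sup_tu_t\le L/\gamma$ outside an event of probability $\gamma$.

Let $\Lambda=\varepsilon^{-1/4}$, with $\varepsilon$ so small that $\Lambda\varepsilon\sqrt L\le1/2$. For $|\lambda|\le\Lambda$, the product $K_t(\lambda)=\prod_{i\le t}(1+\lambda X_i)e^{-\lambda\mu_i}$ is a nonnegative supermartingale. So is $K_t=\int_{-\Lambda}^\Lambda K_t(\lambda)\phi(\lambda)\,d\lambda$, where $\phi$ is the standard normal density. Since $\log(1+z)\ge z-z^2/2-|z|^3$ for $|z|\le1/2$, on $\{u_t\le L/\gamma\}$ we have
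\[
K_t\ge\exp(-\varepsilon^{1/4}L^{3/2}/\gamma)\ \frac1{\sqrt{2\pi}}\int_{-\Lambda}^{\Lambda}e^{\lambda d_t-\lambda^2u_t/2}\,d\lambda .
\]
The integral increases with $|d_t|$. At $d^2=u\log(u/\alpha^2)$, the normalized integral increases to $u^{-1/2}e^{d^2/(2u)}=1/\alpha$ as $\Lambda\to\infty$. By Dini's theorem the convergence is uniform over $u\in[1,L/\gamma]$. A crossing therefore forces $K_t\ge(1-o(1))/\alpha$ as $\varepsilon\to0$. Ville's inequality bounds the total probability by $\alpha+2\gamma+o(1)$, uniformly over the processes considered. Since $\gamma$ is arbitrary, (ii) follows.
\end{proof}

Write $D_t=t(\hat{\bar\tau}_t-\bar\tau_t)$ for the rest of this appendix.

\begin{proof}[Proof of (a)]
We have $\E[\hat\tau_t\mid\F_{t-1}]=\tau_t$ and $|\hat\tau_t|\le c_t:=2M/\delta_t=o(\sqrt t)$. Put $S_t=\sum_{i\le t}\E[\hat\tau_i^2\mid\F_{i-1}]$. Assumption \ref{a2} gives $S_t\to\infty$ and $c_t^2/S_t\to0$ almost surely.

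Fix $\varepsilon$ as in Lemma \ref{l:A}, and let $T_\eta$ be the first $t$ with $c_t^2>\varepsilon^2(\eta^{-2}+S_t)$. Almost surely, only finitely many $t$ satisfy $c_t^2>\varepsilon^2S_t$. Hence $\P(T_\eta<\infty)\to0$ as $\eta\to0$. The event $\{i<T_\eta\}$ lies in $\F_{i-1}$, so the lemma applies to $X_i=\eta\hat\tau_i\1\{i<T_\eta\}$. On $\{T_\eta=\infty\}$,
\[
d_t=\eta D_t,\qquad u_t=1+\eta^2\hat S_t,\qquad(\eta t\hat V_t)^2=u_t\log(u_t/\alpha^2).
\]
Part (ii) of the lemma gives \eqref{e:cov} on letting $\eta\to0$ and then $\varepsilon\to0$.

By part (i), \eqref{e:ratio} and the Borel--Cantelli lemma, almost surely on $\{T_\eta=\infty\}$ we have $\hat S_t\to\infty$ and $D_t^2/(\hat S_t\log\hat S_t)\to0$. These two statements do not involve $\eta$, so they hold almost surely. For each fixed $\eta$ we have $(t\hat V_t)^2\sim\hat S_t\log\hat S_t$, and thus $D_t/(t\hat V_t)\to0$.

Finally, $\E\hat\tau_i^2\le4M^2/\delta_i=O(\sqrt i)$, so $\sum_i\hat\tau_i^2/i^{7/4}<\infty$ almost surely. Kronecker's lemma gives $\hat S_t=o(t^{7/4})$, and hence $\hat V_t\to0$.
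\end{proof}

In the next two proofs $Y_t(0)=0$ for all $t$, and the assignments are independent. Any prescribed $p_t(1)\in[\delta_t/2,1-\delta_t/2]$ can be produced by a suitable $\A$.

\begin{proof}[Proof of (b)]
Let $\delta_t\le C_0t^{-1/2}$ for all $t$, and fix an integer $R\ge16C_0^2$. For $k\ge1$, let $A_k$ consist of the $2^k$ units following $R4^k$. On $A_k$ put $Y_t(1)=1$ and $p_t(1)=2^{-k-3}$, which is at least $\delta_t/2$. Elsewhere put $Y_t(1)=0$ and $p_t(1)=1/2$. The set $A_k$ contributes at least $4^k$ to the cumulative variance, so both assumptions hold.

Let $q_n=\lceil4\log_2n\rceil$. Let $E_n$ be the event that no unit is treated in any $A_k$ with $n^2-q_n<k\le n^2$. Each $A_k$ has no treated unit with probability at least $7/8$. Hence $\P(E_n)\ge(7/8)^{q_n}\ge\frac78n^{-0.78}$. For large $n$ these events are independent, so almost surely infinitely many occur.

The sets $A_k$ with $k\le n^2-q_n$ contribute nonnegative amounts to $\sum\hat\tau_i$ and $\sum\hat\tau_i^2$, with means $O(2^{n^2}n^{-4})$ and $O(4^{n^2}n^{-8})$. By Markov's inequality and Borel--Cantelli, these amounts are eventually at most $2^{n^2}n^{-2}$ and $4^{n^2}n^{-6}$. Let $t$ be the last unit of $A_{n^2}$. On $E_n$, for large $n$,
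\[
|D_t|\ge2^{n^2}(1-n^{-2}),\qquad t\hat V_t=O(2^{n^2}n^{-2}).
\]
The ratio is therefore unbounded, and \eqref{e:ls} fails.
\end{proof}

\begin{proof}[Proof of (c)]
Sufficiency is part (a). For necessity, suppose that $\delta_{t_n}\le C_0t_n^{-1/2}$ along a subsequence. We may take $t_1$ large and $t_{n+1}\ge t_n^3$. Fix $\gamma>0$ with $1-2\gamma>\alpha$, and a small $\kappa\in(0,1)$.

Let $A_n$ consist of the $\lfloor\gamma\sqrt{t_n}/C_0\rfloor$ units following $t_n$. On $A_n$ put $Y_t(1)=1$ and $p_t(1)=C_0t_n^{-1/2}$, which monotonicity of $\delta_t$ permits. Elsewhere put $Y_t(1)=\kappa$ and $p_t(1)=1/2$. Every unit has variance at least $\kappa^2$, so both assumptions hold.

Let $t$ be the last unit of $A_n$, and take $\eta^{-2}=\kappa^2t_n$. With probability at least $1-\gamma$, no unit of $A_n$ is treated. The earlier sets $A_m$ contribute $O(t_{n-1})=o(\sqrt{t_n})$ to $|D_t|$ and $O(t_{n-1}^{3/2})=o(t_n)$ to $\hat S_t$. The other units contribute at most $4\kappa^2t_n$ to $\hat S_t$. By Chebyshev's inequality, they contribute at most $\kappa\sqrt{t_n/\gamma}$ to $|D_t|$ with probability at least $1-\gamma$. So for large $n$, with probability at least $1-2\gamma$,
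\[
|D_t|\ge\big(\gamma/C_0-\kappa/\sqrt\gamma-o(1)\big)\sqrt{t_n},\qquad
t\hat V_t\le\kappa\sqrt{6t_n\log(6/\alpha^2)} .
\]
For small $\kappa$ this contradicts \eqref{e:cov}.
\end{proof}

\section{Proof of Theorem \ref{t2}}

Put $\mu_i=\E[\xi_i\mid\F_{i-1},Z_i=1]$. This equals $\tau_i$ for fixed outcomes and $\Delta$ for stationary outcomes.

\begin{lemma}\label{l:B}
Consider a stage that starts at a stopping time and uses $\delta_t=\delta=4L/(\epsilon^2n)\le1$. Let $\epsilon\in(0,1]$, $r\in[-1,1]$, $L$ and $x>0$ be known at its start. With conditional probability at least $1-2e^{-x}$, for every $\ell$ the sums over its first $\ell$ units satisfy
\begin{equation}\label{e:stage}
\Big|\sum Z_i(\xi_i-r)/\delta-\sum(\mu_i-r)\Big|<\epsilon nx/L+\epsilon\ell .
\end{equation}
\end{lemma}

\begin{proof}
Let $X_i=Z_i(\xi_i-r)/\delta$ and $\lambda=\epsilon\delta/4$. Then $|\lambda X_i|\le1/2$. The conditional mean of $X_i$ is $\mu_i-r$, and its conditional second moment is at most $4/\delta=\epsilon/\lambda$. By \eqref{e:mgf}, the processes $\exp\{\pm\lambda\sum(X_i-\mu_i+r)-\lambda\epsilon\ell\}$ are supermartingales. Apply Ville's inequality at $e^x$, and note that $x/\lambda=\epsilon nx/L$.
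\end{proof}

We apply the lemma to audit stage $s$ with $(L,x)=(L_s,x_s)$, and to recovery with $L=x=H(k)$.

\begin{proof}[Proof of (a)]
\emph{Step 1: one block.} Fix a block with $j_k\ge0$. Call it \emph{clean} if \eqref{e:stage} holds in all of its audit stages. Given the past, it fails to be clean with probability at most
\[
\sum_{s\ge0}2e^{-2^sb_k}\le4e^{-b_k}\le0.4\,\alpha\,(m_k+1)^{-2}.
\]
One unit changes $G$ by at most $2/\delta_t=\epsilon^2n/(2L_s)\le h_s/2$. So $|G|\le\frac32h_s+2\epsilon\ell$ throughout stage $s$, including its last unit. In a clean block, \eqref{e:stage} then bounds $|\sum(\tau_i-r)|$ over the first $\ell$ units of the stage by $\frac52h_s+3\epsilon\ell$.

Since $h_s=\epsilon n\max\{4^{-s},2^{s-s^*}\}$, we have $\sum_sh_s\le\frac{10}3\epsilon n$. Summing over stages shows that, in a clean block,
\begin{equation}\label{e:twelve}
\Big|\sum_{i\in I_k,\;i\le t}(\tau_i-r_k)\Big|\le12\,\epsilon_kn_k
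\end{equation}
for all $t\in I_k$ up to and including the alarm, or for all $t\in I_k$ if there is no alarm.

\emph{Step 2: charging errors to alarms.} Call block $k$ \emph{displaced} if \eqref{e:twelve} fails for some $t\in I_k$. The outcomes are fixed and $r_k$ is known at the start of the block, so this event lies in $\F_{n_k-1}$. Call the block \emph{missed} if \eqref{e:twelve} fails at some $t\in I_k$ that does not come after an alarm in that block.

By Step 1, a missed block is displaced and not clean. By definition, a displaced block that is not missed contains an alarm. Therefore, along any sample path, the displaced blocks with no earlier miss have distinct values of $m_k$. Splitting according to the first missed block gives
\begin{align*}
\P(\text{some block is missed})
&\le\E\sum_k\1\{k\text{ displaced, no earlier miss}\}\,\frac{0.4\,\alpha}{(m_k+1)^2}\\
&\le0.4\,\alpha\,\frac{\pi^2}6 .
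\end{align*}
The probability that \eqref{e:stage} fails in some recovery period is at most $\sum_k2e^{-H(k)}\le0.2\,\alpha\pi^2/6$. The two bounds add to less than $\alpha$.

\emph{Step 3: summing over blocks.} Outside these events, every partial sum of $\tilde\tau_i-\tau_i$ from the start of block $k$ is at most $14\epsilon_kn_k$ in absolute value. Here $12\epsilon_kn_k$ comes from \eqref{e:twelve} and $2\epsilon_kn_k$ from recovery. The bound is trivial if $j_k<0$. Since $\sqrt t\,v_t$ is nondecreasing, for $t\in I_K$ we obtain
\[
t|\tilde\mu_t-\bar\tau_t|\le\frac{14}{48}\sum_{k\le K}v_{n_k}n_k
\le\frac{14}{48}\,v_t\sqrt t\sum_{k\le K}\sqrt{n_k}
\le\frac{14(2+\sqrt2)}{48}\,t\,v_t\le t\,v_t .\qedhere
\]
\end{proof}

\begin{proof}[Proof of (b)]
Block $1$ has no probes. For $k\ge2$ and $t\in I_{k-1}$, we have $v_{n_k}^{-2}\le2v_t^{-2}$ and $H(k)\le4H(\log_22t)$. Since $\sum_{t\in I_{k-1}}1/t\ge1/2$,
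\begin{equation}\label{e:conv}
\epsilon_k^{-2}\le C\sum_{t\in I_{k-1}}\frac1{t\,v_t^2}.
\end{equation}
The claim now follows from \eqref{e:rate}.
\end{proof}

\begin{proof}[Proof of (c)]
Only blocks with $j_k\ge0$ matter, and all sums below are over such blocks. Call a block \emph{calibrated} if $|r_k-\Delta|\le\epsilon_k$. Blocks of level $0$ are always calibrated.

\emph{Step 1: calibrated blocks are cheap.} In a calibrated block, stage $s$ can reach its threshold only if \eqref{e:stage} fails. This has conditional probability at most $2e^{-x_s}$. Given the past, an alarm thus has probability at most $2e^{-H(k)}$, and the expected number of probes is at most
\[
\frac4{\epsilon_k^2}\Big(b_k+\sum_{s\ge1}8^sb_k\cdot2e^{-2^{s-1}b_k}+2H(k)e^{-H(k)}\Big)\le\frac{Cb_k}{\epsilon_k^2}.
\]

\emph{Step 2: uncalibrated blocks are rare.} Let $j=j_k\ge1$, and let $q$ be the number of earlier blocks of level $j$. The last block of level $j-1$ uses $b\ge H(j)\ge8\log j$, and every block uses $b\ge2$. By \eqref{e:rate}, on every sample path,
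\[
\sum_{i<n_k}\delta_i\ge\Lambda:=8\cdot4^j(\log j+q).
\]
Let $N$ be the number of probes before block $k$. The process $2^{-\sum Z_i}e^{\sum\delta_i/2}$ is a supermartingale, so $\P(N\le\Lambda/2)\le e^{-\Lambda/8}$.

By Hoeffding's lemma, the processes $\exp\{\pm\epsilon_k\sum Z_i(\xi_i-\Delta)-\epsilon_k^2\sum Z_i/2\}$ are also supermartingales. If $N>\Lambda/2$ and $|r_k-\Delta|>\epsilon_k$, one of them exceeds $e^{\epsilon_k^2\Lambda/4}$. The probability $\pi_k$ that block $k$ is uncalibrated therefore satisfies
\[
\pi_k\le e^{-\Lambda/8}+2e^{-\epsilon_k^2\Lambda/4}\le3j^{-2}e^{-2q}.
\]
In particular $\sum_k\pi_k\le6$. With Step 1 this gives $\E m_k\le7$, and Jensen's inequality gives
\[
\E b_k\le C\log(e/\alpha)+8\log(j_k+1)\,\1\{j_{k+1}>j_k\}.
\]

\emph{Step 3: total cost.} Let $T\in I_K$, and note that $4^{j_K}\le96^2v_T^{-2}$. By Steps 1 and 2 and \eqref{e:conv}, the calibrated blocks cost at most
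\[
C\log(e/\alpha)\sum_{k\le K}\epsilon_k^{-2}+C\sum_{0\le j\le j_K}4^j\log(j+1)\le CQ(T).
\]
By \eqref{e:rate}, the uncalibrated blocks cost at most $8\sum_{k\le K}\pi_k4^{j_k}\{\log(10/\alpha)+8\log k\}$. The part with $\log(10/\alpha)$ is at most $CQ_1(T)$. For the other part, $\log k=\log(k/4^j)+j\log4$ gives $4^j\log k\le k+2j4^j$. Hence
\[
\sum_{k\le K}\pi_k4^{j_k}\log k\le6K+C\sum_{1\le j\le j_K}4^j/j\le C\{\log T+Q_2(T)\}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t3}}

By symmetry take $w=1$, and write $\Delta=\theta_1-\theta_0$. Let $N^{(k)}$ be the number of treated units in $I_k$. A coverage guarantee for every fixed array also holds for random outcomes, by conditioning on them.

We use three standard facts about relative entropy. First, the Bernoulli divergence satisfies $\kl(p,q)\le(p-q)^2/\{q(1-q)\}$. Second, suppose $\P'$ changes the mean of $Y_i(1)$ from $\theta_1$ to $\theta'_{i}$. By the chain rule, the laws of the observed data satisfy
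\[
\mathrm{KL}(\P_\theta,\P')=\sum_i\P_\theta(W_i=1)\,\kl(\theta_1,\theta'_i).
\]
Third, for any two laws and any event $E$,
\begin{equation}\label{e:dp}
\mathrm{KL}(\P,\P')\ge\P(E)\log\{1/\P'(E)\}-\log2 .
\end{equation}

\emph{Step 1: the term $Q_1$.} Let $t=2^k-1$ with $k$ large, and write $v=v_t$. Let $\P'$ raise the mean of arm $1$ by $10v$ in block $k$ only. This raises $\E\bar\tau_t$ by at least $5v$. Under either law, Hoeffding's inequality and \eqref{e:adm} give $|\bar\tau_t-\E\bar\tau_t|\le v$ with probability at least $1-\alpha$.

The event $E=\{|\hat\mu_t-\Delta|\le2v\}$ therefore has $\P_\theta(E)\ge0.9$ and $\P'(E)\le2\alpha$. By \eqref{e:dp},
\[
\frac{200v^2}{\sigma_1^2}\,\E_\theta N^{(k)}\ge0.9\log\frac1{2\alpha}-\log2\ge\frac13\log\frac e\alpha .
\]
For $T\in I_K$ with $K\ge2$, admissibility gives
\[
\sum_{t\le T}\frac1{t\,v_t^2}\le\sum_{k\le K}v_{2^k-1}^{-2}\le4\sum_{k<K}v_{2^k-1}^{-2}.
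\]
Summing the bound on $\E_\theta N^{(k)}$ over large $k<K$ proves the first claim.

\emph{Step 2: the term $Q_2$.} By Hoeffding's maximal inequality and \eqref{e:adm},
\[
\P_\theta(|\bar\tau_t-\Delta|>v_t\text{ for some }t)\le\sum_k2e^{-n_kv_{n_k}^2/4}\le\alpha .
\]
So, for every $\theta$,
\begin{equation}\label{e:sup}
\P_\theta(|\hat\mu_t-\Delta|\le2v_t\text{ for all }t)\ge0.9 .
\end{equation}
Fix $\theta_0$. Let $t_j$ be the first $t$ with $v_t\le2^{-j}$, and put $c_0=1/2400$. We claim that, for each $j_0$, the set
\[
\Theta=\{\theta_1:\ \E_\theta N_{t_j}(1)\le c_0\sigma_1^24^j\log j\ \text{ for all }j\ge j_0\}
\]
has Lebesgue measure zero.

Otherwise $\Theta$ has a density point $\theta'\in(0,1)$. For every large $j$ there is then a $\theta^{(j)}\in\Theta$ with $5\cdot2^{-j}\le|\theta^{(j)}-\theta'|\le6\cdot2^{-j}$. Write $\P'$ and $\P_j$ for the corresponding laws, and put $\sigma^2=\theta'(1-\theta')$. Then $\kl(\theta^{(j)},\theta')\le36\cdot4^{-j}/\sigma^2$.

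Let $\mathcal N$ be the value of $N_t(1)$ at the first $t$ with $|\hat\mu_t-(\theta'-\theta_0)|>2v_t$, and let $\mathcal N=\infty$ if there is no such $t$. Generate the observations from one i.i.d.\ list per arm. For any $y$, the event $\{\mathcal N\le y\}$ is determined by the first $\lfloor y\rfloor$ entries of the list of arm $1$, the list of arm $0$, and the randomization. The divergence of $\P_j$ from $\P'$ on these variables is at most $36y4^{-j}/\sigma^2$. Put
\[
A_j=\sigma^24^j/1800,\qquad B_j=20c_0\sigma^24^j\log j .
\]

By \eqref{e:sup}, the first crossing occurs by time $t_j$ with $\P_j$-probability at least $0.9$. By Markov's inequality, $\P_j(N_{t_j}(1)>B_j)\le0.1$ for large $j$. Hence $\P_j(\mathcal N\le B_j)\ge0.8$. Also $\P'(\mathcal N<\infty)\le0.1$ by \eqref{e:sup}, so Pinsker's inequality gives $\P_j(\mathcal N\le A_j)\le0.2$.

The event $E_j=\{A_j<\mathcal N\le B_j\}$ thus has $\P_j(E_j)\ge0.6$. By \eqref{e:dp},
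\[
0.6\log\{1/\P'(E_j)\}\le0.3\log j+\log2,
\]
so $\P'(E_j)\ge j^{-1/2}/4$. Along the squares $j=i^2$, the events $E_j$ are eventually disjoint, yet their $\P'$-probabilities have an infinite sum. This contradiction proves the claim.

By Fubini's theorem, for almost every $\theta$ we have $\E_\theta N_{t_j}(1)>c_0\sigma_1^24^j\log j$ for infinitely many $j$. For large $j$, admissibility gives $v_{t_j}\ge2^{-j}/\sqrt2$, so $Q_2(t_j)\le4\cdot4^j\log j$. Combining this with Step 1 proves the second claim. \qed

\section{Proof of Theorem \ref{t4}}

\begin{proof}[Proof of (a)]
Put
\[
\psi(t)=\inf_{s\ge t}\min\Big\{\sqrt{g(s)},\ \frac{s}{10^5H(\log_22s)}\Big\},\qquad
v_t^{-2}=\min_{s\le t}\frac{t\,\psi(s)}s .
\]
The function $\psi$ is positive, nondecreasing and unbounded. It follows that $v_t^{-2}\le\psi(t)$, that $v_t^{-2}$ is nondecreasing and tends to infinity, and that $v_t^{-2}/t$ is nonincreasing. So $(v_t)$ is admissible and $Q(T)=O(\sqrt{g(T)}\log T)$. Theorem \ref{t2} gives the first statement.

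Now let $M$ be unknown. Let procedure $n$ be the one just constructed, at level $\alpha2^{-n}$, applied to outcomes clipped to $[-n,n]$ and rescaled to $[0,1]$. Its half-width tends to zero. So, with probability at least $1-\alpha2^{-n}$, its error for the sum of the first $\ell$ clipped effects is at most $\ell/n+K_n$ for all $\ell$, for some constant $K_n\ge1$.

Choose $1=T_1<T_2<\cdots$ with two properties for $n\ge2$. First, $T_n\ge n(K_1+\dots+K_n)$. Second, the bound in Theorem \ref{t2}(c) for procedure $n$ is at most $2^{-n}g(T)\log T$ whenever $T\ge T_n$. Run procedure $n$ afresh on the units $T_n,\dots,T_{n+1}-1$. On i.i.d.\ outcomes, the total expected number of probes is $o(g(T)\log T)$ by dominated convergence.

Let $\ell_n(t)$ be the number of units handled by procedure $n$ up to time $t$. Adding the estimated sums and dividing by $t$ gives an exact CS for the clipped ATE, with half-width
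\[
V_t=\frac1t\sum_{n:\,T_n\le t}\{\ell_n(t)/n+K_n\}.
\]
Here $V_t\to0$ and $tV_t\to\infty$. Under Assumption \ref{a1}, only finitely many outcomes are clipped. So $V_t^*=V_t+B/t$ gives an exact CS for $\bar\tau_t$, for some constant $B$ depending on the array, and $V_t^*/V_t\to1$.
\end{proof}

\begin{proof}[Proof of (b)]
Take $w=1$, and write $\Delta=\theta_1-\theta_0$. It suffices to show that $\E_\theta N^{(k)}\to\infty$. Suppose instead that $\E_\theta N^{(k_i)}\le B$ along a subsequence, and put $t_i=2^{k_i}-1$. After thinning the subsequence, we may assume that $t_i\ge64^i$ and $\P_\theta(V_{t_i}>4^{-i})\le2^{-i}$.

Let $\P'$ raise the mean of arm $1$ by $\kappa2^{-i}$ in block $k_i$, for every $i$. The divergence between the two laws of the whole data sequence is $O(B\kappa^2/\sigma_1^2)$. For small $\kappa$, Pinsker's inequality makes their total variation distance less than $1-2\alpha$. Under either law, Hoeffding's inequality and Borel--Cantelli give $|\bar\tau_{t_i}-\E\bar\tau_{t_i}|\le4^{-i}$ for all large $i$, almost surely. Consider the event
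\[
E=\{V_{t_i}\le4^{-i}\text{ for all large }i,\ \text{ and }\ 2^i(\hat\mu_{t_i}-\Delta)\to0\}.
\]
By \eqref{e:ls}, $\P_\theta(E)\ge1-\alpha$. Under $\P'$, the mean of $\bar\tau_{t_i}$ is at least $\Delta+\kappa2^{-i-1}$, so \eqref{e:ls} gives $\P'(E)\le\alpha$. This contradicts the bound on total variation.
\end{proof}

\begin{proof}[Proof of (c)]
Let $\A$ always choose control, so that the $N^{(k)}$ are independent of each other and of the outcomes. Put $Y_t(0)=1$. Draw independent fair signs $\zeta_k$. Given these, let the $Y_t(1)$ be independent $\mathrm{Bernoulli}(1/2+\kappa\zeta_k)$ variables for $t\in I_k$, where $0<\kappa<1/2$.

The average of $\tau_t$ over $I_k$ is $-1/2+\kappa\zeta_k+o(1)$ almost surely. By \eqref{e:ls}, the centers of the intervals satisfy $\hat\mu_t-\bar\tau_t\to0$ with positive probability. Differencing $t\hat\mu_t$ at the ends of blocks then gives data-based guesses that equal $\zeta_k$ for all large $k$, with positive probability.

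Given all the data, the $\zeta_k$ are independent. Each value of $\zeta_k$ has conditional probability at least $\rho^{N^{(k)}}/2$, where $\rho=(1-2\kappa)/(1+2\kappa)$. By the second Borel--Cantelli lemma, $\sum_k\rho^{N^{(k)}}<\infty$ with positive probability. The terms are independent and lie in $[0,1]$, so $\sum_k\E\rho^{N^{(k)}}<\infty$.

Put $D_K=\sum_{t<2^K}\delta_t=2\sum_{k\le K}\E N^{(k)}$. Jensen's inequality gives
\[
K\rho^{D_K/(2K)}\le\sum_{k\le K}\E\rho^{N^{(k)}}=O(1).
\]
Hence $\liminf_KD_K/(K\log K)\ge2/\log(1/\rho)$. Letting $\kappa\to0$ proves the lower bound.

For the converse, take $(v_t)$ from part (a), and run every block with $j_k\ge0$ entirely in recovery, with $r_k=0$. This schedule is deterministic. Lemma \ref{l:B} and Step 3 in the proof of Theorem \ref{t2}(a) give exact coverage. The cost is
\[
4\sum_{k\le\log_22T}H(k)\,\epsilon_k^{-2}=O\big(\sqrt{g(T)}\,\log T\log\log T\big).\qedhere
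\]
\end{proof}

\end{document}
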